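\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Bimod}{Bimod}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\be}{{\bf 1}}

\begin{document}

\title{A maximum principle and categorical freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the categorical freeness theorem of Etingof and
Ostrik: a surjective quasi-tensor functor between finite tensor categories
takes projective objects to projective objects, and the regular object to a
multiple of the regular object. Both assertions follow at once from an
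elementary maximum principle for functions which are subadditive on exact
sequences. We also prove the first assertion for multi-tensor categories, by
counting composition factors. Finally, the maximum principle gives brief
proofs that simple algebras are exact and that the Frobenius-Perron dimension
is Morita invariant.
\end{abstract}

\maketitle

\section{Introduction}

The goal of this note is to simplify the proof of the main theorem on the
general structure of finite tensor categories in \cite{EO}, the categorical
freeness theorem (\cite{EO}, Theorem 2.5 and Section 2.7). It states that a
surjective quasi-tensor functor $F:\cC\to\cD$ preserves projectivity and sends
the regular object $R_\cC$ to a multiple of $R_\cD$. Among its consequences are:

1. The theorem of Nichols and Zoeller \cite{NZ} that a finite dimensional Hopf
algebra is free over every Hopf subalgebra.

2. Schauenburg's extension of this theorem to quasi-Hopf algebras \cite{Sch}.

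3. The divisibility of the Frobenius-Perron dimension of $\cC$ by that of
$\cD$, found for fusion categories in \cite{ENO}.

The proof in \cite{EO}, also presented in Chapter 6 of \cite{EGNO}, has several
stages. Projective objects are shown to be injective. The Krull-Schmidt theorem
is used to define a projectivity defect, which is shown to be
submultiplicative. The equality case of the Frobenius-Perron theorem, applied
to the structure constants of the projective objects, then shows that the
images of these objects are either projective or have no projective summands,
and the second case is excluded. Another application of the Frobenius-Perron
theorem identifies $F(R_\cC)$.

In Section 2 we replace all of these stages by one observation. The function
$h(Y)=\dim\Hom(F(R_\cC),Y)$ is subadditive on exact sequences, because $\Hom$
is left exact. Therefore its ratio to the Frobenius-Perron dimension is maximal
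on some simple object $S$, and the objects on which the maximum is attained are
closed under subquotients. They are also closed under tensoring with $F(X)^*$,
so by surjectivity they exhaust $\cD$. Thus $h$ is a multiple of the
dimension, and this is the whole theorem. Apart from the formal properties of
duals and projective covers, we quote only the existence, uniqueness and
algebraic integrality of Frobenius-Perron dimensions. These facts concern the
Grothendieck ring alone.

Maximizing a ratio of two functions is the classical way to prove that a
Frobenius-Perron eigenvector is unique. The closest precedent for our use of it
is Skryabin's work on comodule algebras \cite{Sk}. He chooses a maximal ideal
at which a Hopf module needs the most generators, and then studies the ideal
generated by the coefficients of the relations. Frobenius-Perron arguments for
projectivity in module categories appear in \cite{KMMZ} and \cite{CSZ}; see also
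\cite{CH}, Lemma 3.11. What we add is that subadditivity spreads the maximum
to all subquotients, so that no decompositions, presentations or relations have
to be examined.

Section 3 contains two complements, which are not used in Section 2. First we
prove the multi-tensor version of the projectivity statement, which \cite{EO}
leaves to the reader. That proof does not use Frobenius-Perron dimensions at
all. Then we apply the maximum principle to modules over a simple algebra, and
recover the exactness theorem of \cite{CSZ} and the formula of \cite{EO} for
the dimension of a dual category.

\section{Surjective functors between finite tensor categories}

\subsection{Definitions and notation}

We work over an algebraically closed field $k$ of any characteristic. A
\emph{finite tensor category} is a $k$-linear abelian rigid monoidal category
with bilinear tensor product and simple unit object $\be$, whose underlying
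category is equivalent to that of finite dimensional modules over a finite
dimensional algebra.

The dual $X^*$ comes with an evaluation $X^*\otimes X\to\be$ and a coevaluation
$\be\to X\otimes X^*$, and the other dual ${}^*X$ satisfies
$({}^*X)^*\cong X$. Duality is exact and reverses the order of tensor
products. We have the adjunctions
\begin{equation}\label{adj}
\begin{aligned}
\Hom(U\otimes X,Y)&\cong\Hom(U,Y\otimes X^*),\\
\Hom(X^*\otimes U,Y)&\cong\Hom(U,X\otimes Y).
\end{aligned}
\end{equation}
They show that $\otimes$ is biexact, and hence that a tensor product with a
projective (respectively, injective) factor is projective (respectively,
injective).

\begin{definition}[\cite{EO}]\label{qt}
An additive functor $F:\cC\to\cD$ is \emph{quasi-tensor} if it is exact and
faithful, and $F(X\otimes Y)\cong F(X)\otimes F(Y)$ for all $X,Y$. It is
\emph{surjective} if each object of $\cD$ is a subquotient of some $F(X)$.
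\end{definition}

The isomorphisms in this definition are not required to be natural.

A real function $h$ on the isomorphism classes of objects of an abelian
category, with $h(0)=0$, will be called \emph{subadditive} if
$$
h(Y)\le h(Y')+h(Y'')
$$
for every exact sequence $0\to Y'\to Y\to Y''\to0$. It is \emph{additive} if
equality always holds, and \emph{positive} if $h(Y)>0$ for $Y\ne0$.

\subsection{Frobenius-Perron dimensions and the regular object}

On a finite tensor category $\cC$ there is exactly one positive additive
function $d$ with $d(X\otimes Y)=d(X)d(Y)$, and its values are algebraic
integers (\cite{E}; \cite{EGNO}, Sections 3.3 and 4.5). It is called the
Frobenius-Perron dimension. By uniqueness, $d(X^*)=d({}^*X)=d(X)$, and
$d(F(X))=d(X)$ for every quasi-tensor functor $F$.

Let $L_i$ be the simple objects of $\cC$, and $P_i$ their projective covers. A
\emph{virtual object} is a real linear combination of isomorphism classes of
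objects, with $X\oplus Y$ identified with $X+Y$. Additive functors and the
functions $d$ and $\dim\Hom(?,Y)$ extend to virtual objects by linearity. We
put
$$
R_\cC=\sum_i d(L_i)P_i,\qquad d(\cC)=d(R_\cC).
$$
These are the \emph{regular object} and the \emph{dimension} of $\cC$. Since
$\dim\Hom(P_i,Y)$ is the multiplicity of $L_i$ in $Y$, a linear combination $T$
of projective objects satisfies
\begin{equation}\label{char}
T=\lambda R_\cC\quad\Longleftrightarrow\quad
\dim\Hom(T,Y)=\lambda d(Y)\ \text{ for all }Y.
\end{equation}
By \eqref{adj}, $\dim\Hom(R_\cC\otimes X,Y)=d(Y\otimes X^*)=d(X)d(Y)$, and
likewise for $X\otimes R_\cC$. So \eqref{char} gives the familiar identity
\begin{equation}\label{reg}
R_\cC\otimes X=X\otimes R_\cC=d(X)R_\cC .
\end{equation}

We can now state the main theorem.

\begin{theorem}[Etingof and Ostrik]\label{main}
Let $\cC,\cD$ be finite tensor categories, and $F:\cC\to\cD$ a surjective
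quasi-tensor functor. Then

{\rm (i)} $F(P)$ is projective for every projective $P\in\cC$;

{\rm (ii)} $F(R_\cC)=\dfrac{d(\cC)}{d(\cD)}\,R_\cD$.
\end{theorem}

\subsection{The maximum principle}

Let $\cA$ be a nonzero abelian category with objects of finite length and
finitely many simple objects.

\begin{lemma}\label{max}
Let $d$ be a positive additive function on $\cA$, and $h$ a subadditive one.
Suppose that for every simple $S$, each $Y\ne0$ is a subquotient of an object
$Z$ with $h(Z)/d(Z)=h(S)/d(S)$. Then $h=\lambda d$ for a constant $\lambda$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the largest value of $h/d$ on simple objects, attained at $S$,
and put $g=\lambda d-h$. Then $g(Y)\ge g(Y')+g(Y'')$ for each exact sequence
$0\to Y'\to Y\to Y''\to0$. As $g\ge0$ on simple objects, $g\ge0$ everywhere.
The same inequality now shows that $g$ cannot increase on passing to a
subobject or a quotient. Given $Y\neq 0$, take $Z$ as in the hypothesis. Then
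$0\le g(Y)\le g(Z)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For $Y\in\cD$ set
$$
h(Y)=\dim\Hom(F(R_\cC),Y)=\sum_i d(L_i)\dim\Hom(F(P_i),Y).
$$
Each term of the sum is subadditive, since $\Hom$ is left exact.

Let $S\in\cD$ be simple and $Y\in\cD$ nonzero. Choose $X\in\cC$ such that
${}^*Y\otimes S$ is a subquotient of $F(X)$, and put $Z=S\otimes F(X)^*$. By
duality, $S\otimes S^*\otimes Y$ is a subquotient of $Z$. Hence so is $Y$,
because the coevaluation $\be\to S\otimes S^*$ is nonzero and therefore
injective. By \eqref{adj} and \eqref{reg},
$$
h(Z)=\dim\Hom(F(R_\cC\otimes X),S)=d(X)h(S),\qquad d(Z)=d(X)d(S).
$$
Thus Lemma \ref{max} applies, and $h=\lambda d$.

In particular $h$ is additive. Since all $d(L_i)$ are positive, each of the
subadditive functions $\dim\Hom(F(P_i),?)$ must be additive. So the left exact
functors $\Hom(F(P_i),?)$ are exact, which proves (i). Now \eqref{char},
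applied in $\cD$, gives $F(R_\cC)=\lambda R_\cD$. Taking dimensions, we get
$d(\cC)=\lambda d(\cD)$, which proves (ii). \qed

\subsection{Categorical freeness}

\begin{corollary}\label{free}
In the setting of Theorem \ref{main}, the number $\lambda=d(\cC)/d(\cD)$ is an
algebraic integer, and $\lambda\ge1$. If all objects of $\cC$ have integer
dimension, then so do all objects of $\cD$, the number $\lambda$ is an integer,
and $F(R_\cC)\cong R_\cD^{\oplus\lambda}$.
\end{corollary}

\begin{proof}
The positive number $\lambda=h(\be)$ is a combination of the $d(L_i)$ with
nonnegative integer coefficients, and $d(L_i)^2=d(L_i\otimes L_i^*)\ge1$. This
gives the first claim. If the $d(L_i)$ are integers, then $h$ has integer
values. So $\lambda$ is an integer, and for $Y\in\cD$ the algebraic integer
$d(Y)=h(Y)/\lambda$ is rational, hence an integer. Both regular objects are
then actual objects, and Theorem \ref{main}(ii) gives the isomorphism.
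\end{proof}

\begin{example}
Let $B\subset H$ be an inclusion of finite dimensional Hopf or quasi-Hopf
algebras, compatible with the coproducts. The restriction functor
$\Rep H\to\Rep B$ is quasi-tensor. It is surjective, since every finite
dimensional $B$-module is a quotient of some
$B^{\oplus n}\subset H^{\oplus n}$. Here $d$ is the usual dimension, and the
regular objects are the regular representations. Hence $H$ is a free
$B$-module. This is the freeness theorem of \cite{NZ} and \cite{Sch}.
\end{example}

\section{Complements}

\subsection{Multi-tensor categories}

In a finite \emph{multi-tensor} category the unit object is allowed to be a
direct sum of simple objects $\be_a$. These are pairwise nonisomorphic and
satisfy $\be_a\otimes\be_b\cong\delta_{ab}\be_a$ (\cite{EGNO}, Section 4.3). As
in \cite{EO}, we assume that the category is indecomposable, that is,
$\be_a\otimes\cC\otimes\be_b\ne0$ for all $a,b$. Definition \ref{qt} and the
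consequences of \eqref{adj} noted above are unchanged.

\begin{theorem}\label{multi}
A surjective quasi-tensor functor $F:\cC\to\cD$ between finite multi-tensor
categories preserves projectivity.
\end{theorem}

The proof shows that the non-projective part of a suitable tensor power is
exponentially small. For representations of finite groups this phenomenon is
studied in \cite{BS}. The use of non-projective parts, and the splitting off of
the object $Q$ below, follow \cite{EO}.

\begin{proof}
Let $T$ be the direct sum of the simple objects of $\cD$. Choose a projective
$G\in\cD$ surjecting onto $\be$ and an injective $I\in\cD$ containing $\be$.
Then $Q=G\otimes T\otimes I$ is projective and injective, and has $T$ as a
subquotient. It is a subquotient of some $F(X)$, and we may take $X$
projective, since $F$ is exact. A projective and injective subquotient is a
direct summand, so $F(X)\cong Q\oplus M$.

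Write $\ell$ for length, and order the Grothendieck ring of $\cD$, tensored
with $\mathbb R$, coefficientwise. Since $Q$ contains every simple object, we
have $[M]\le m[Q]$ for $m=\ell(M)$. Thus $[M]\le\theta[F(X)]$, where
$\theta=m/(m+1)<1$. The structure constants are nonnegative, so
$$
\ell(M^{\otimes n})\le\theta^n\,\ell(F(X^{\otimes n})),\qquad n\ge1.
$$
The object $X^{\otimes n}$ is a direct sum of some number $s_n$ of the
indecomposable projectives $P_i$, and $s_n>0$ because $[F(X)]\ge[\be]$. Suppose
that none of the $F(P_i)$ is projective. Then $F(X^{\otimes n})$ has at least
$s_n$ non-projective indecomposable summands. It is also the direct sum of
$M^{\otimes n}$ and a projective object. By the Krull-Schmidt theorem,
$$
s_n\le\ell(M^{\otimes n})\le\theta^n s_n\max_i\ell(F(P_i)),
$$
which is false for large $n$. So $F(W)$ is projective for some indecomposable
projective $W$.

Let $P$ be any indecomposable projective object of $\cC$. There are $a,b$ with
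$P\cong\be_a\otimes P$ and $W\cong W\otimes\be_b$. Take a nonzero
$V\in\be_b\otimes\cC\otimes\be_a$. The evaluation maps of $W$ and $V$ are
nonzero, so their images are $\be_b$ and $\be_a$. They give epimorphisms
$$
V^*\otimes W^*\otimes W\otimes V\otimes P\to V^*\otimes V\otimes P\to P,
$$
whose composition splits. Hence $F(P)$ is a direct summand of a tensor product
with the projective factor $F(W)$, and is projective.
\end{proof}

\subsection{Simple algebras}

Let $\cC$ again be a finite tensor category. An algebra $A\neq0$ in $\cC$ is
\emph{simple} if its only two-sided ideals are $0$ and $A$. Let $\Mod_\cC(A)$
be the category of right $A$-modules in $\cC$, on which $\cC$ acts from the
left. It is called \emph{exact} if $P\otimes N$ is a projective module for
every projective $P\in\cC$ and every module $N$. The dimension of a module
means that of the underlying object of $\cC$.

\begin{theorem}\label{simple}
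Let $A$ be a simple algebra in $\cC$. Then

{\rm (i)} the module category $\Mod_\cC(A)$ is exact;

{\rm (ii)} $d(Y\otimes_AN)=d(Y)d(N)/d(A)$ for every right module $Y$ and left
module $N$.
\end{theorem}

Part (i) was conjectured in \cite{EO2} and proved by Coulembier, Stroi\'nski
and Zorman \cite{CSZ}, through a correspondence between ideals of $A$ and stable
ideals in the category of projective modules. The Hopf algebra case is due to
Skryabin \cite{Sk}. For separable algebras in fusion categories, part (ii) can
be found in \cite{Sa}, Proposition 3.34.

\begin{proof}
Every simple right module is a quotient of some $L_i\otimes A$, so there are
finitely many. Let $S$ be one of them. The action $S\otimes A\to S$ is adjoint
to a morphism of right modules $A\to{}^*S\otimes S$. Its kernel is the largest
subobject of $A$ acting by zero on $S$. This is a two-sided ideal different
from $A$, so it is zero. Any right module $Y$ is a quotient of $Y\otimes A$,
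and hence a subquotient of $(Y\otimes{}^*S)\otimes S$. Therefore, by Lemma
\ref{max}, every subadditive function $h$ on $\Mod_\cC(A)$ satisfying
$h(X\otimes Y)=d(X)h(Y)$ for all $X\in\cC$ is a multiple of $d$.

For (i), fix a right module $N$ and take
$h(Y)=\dim\Hom_A(R_\cC\otimes N,Y)$. It is subadditive, and the required
identity follows from \eqref{reg} and the adjunction
$$
\Hom_A(P_i\otimes N,X\otimes Y)\cong\Hom_A(X^*\otimes P_i\otimes N,Y).
$$
So $h$ is additive, and as in the proof of Theorem \ref{main}, each
$P_i\otimes N$ is projective.

For (ii), take $h(Y)=d(Y\otimes_AN)$. It is subadditive because $\otimes_A$ is
right exact, and clearly $h(X\otimes Y)=d(X)h(Y)$. Setting $Y=A$ shows that
$h/d=d(N)/d(A)$.
\end{proof}

By part (ii), the function $d_A=d/d(A)$ is multiplicative on the category
$\Bimod(A)$ of $A$-bimodules in $\cC$. It is also positive and additive, so it
is the Frobenius-Perron dimension on this category.

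\begin{corollary}\label{dual}
Let $B_j$ be the simple bimodules over a simple algebra $A$, and $Q_j$ their
projective covers. Then $\sum_j d_A(B_j)d_A(Q_j)=d(\cC)$.
\end{corollary}

\begin{proof}
For a bimodule $B$ we have
$\Hom_{A\text{-}A}(A\otimes P_i\otimes A,B)\cong\Hom(P_i,B)$. So the bimodules
$A\otimes P_i\otimes A$ are projective, and
$A\otimes R_\cC\otimes A=\sum_j d(B_j)Q_j$. Apply $d$ and divide by $d(A)^2$.
\end{proof}

The dual of $\cC$ with respect to an indecomposable exact module category is of
the form $\Bimod(A)^{op}$ with $A$ simple (\cite{EO}, Section 3.3 and Lemma
4.2). Thus Corollary \ref{dual} is the Morita invariance of $d(\cC)$, which is
obtained in \cite{EO}, Section 3.4, by first computing the dimension of the
Drinfeld center.

\begin{thebibliography}{KMMZ}

\bibitem[BS]{BS} D. Benson, P. Symonds, \emph{The non-projective part of the
tensor powers of a module}, arXiv:1902.02895.

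\bibitem[CH]{CH} K. Coulembier, E. Heng, \emph{A subcategory with remarkable
homological properties via actions of tensor categories}, arXiv:2610.17646.

\bibitem[CSZ]{CSZ} K. Coulembier, M. Stroi\'nski, T. Zorman, \emph{Simple
algebras and exact module categories}, arXiv:2501.06629.

\bibitem[E]{E} P. Etingof, \emph{On Vafa's theorem for tensor categories},
Math. Res. Lett. 9 (2002), 651--657.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik,
\emph{Tensor categories}, Mathematical Surveys and Monographs 205, AMS, 2015.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych, V. Ostrik, \emph{On fusion
categories}, Ann. of Math. 162 (2005), 581--642.

\bibitem[EO]{EO} P. Etingof, V. Ostrik, \emph{Finite tensor categories}, Mosc.
Math. J. 4 (2004), 627--654; arXiv:math/0301027.

\bibitem[EO2]{EO2} P. Etingof, V. Ostrik, \emph{On the Frobenius functor for
symmetric tensor categories in positive characteristic}, arXiv:1912.12947,
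Appendix B.

\bibitem[KMMZ]{KMMZ} T. Kildetoft, M. Mackaay, V. Mazorchuk, J. Zimmermann,
\emph{Simple transitive 2-representations of small quotients of Soergel
bimodules}, Trans. Amer. Math. Soc. 371 (2019), 5551--5590.

\bibitem[NZ]{NZ} W. Nichols, M. B. Zoeller, \emph{A Hopf algebra freeness
theorem}, Amer. J. Math. 111 (1989), 381--385.

\bibitem[Sa]{Sa} S. Sanford, \emph{Fusion categories over non-algebraically
closed fields}, arXiv:2401.02354.

\bibitem[Sch]{Sch} P. Schauenburg, \emph{A quasi-Hopf algebra freeness
theorem}, Proc. Amer. Math. Soc. 132 (2004), 965--972.

\bibitem[Sk]{Sk} S. Skryabin, \emph{Projectivity and freeness over comodule
algebras}, Trans. Amer. Math. Soc. 359 (2007), 2597--2623.

\end{thebibliography}

\end{document}
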